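\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\bar z}
\newcommand{\bPhi}{\bar\Phi}
\DeclareMathOperator{\var}{var}

\title[Singularity-agnostic tails of incomplete U-statistics]{Singularity-agnostic tail approximations for incomplete U-statistics: optimal Cram\'er zones and a nonuniform Berry--Esseen bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial constraint of degree $m$ on a Gaussian covariance matrix can be tested with an incomplete U-statistic that uses $n$ observations and about $N$ kernel evaluations. For $n\le N\le mn$, Leung and Sturma bounded the absolute error of its normal approximation by $C(m)(\log n)^{3m}/\sqrt n$, however close the hypothesis is to a singularity.

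We prove that the \emph{relative} error of the tail probability at $z$ is at most $C(m)(1+z^3)\delta$, where $\delta=N^{-1/2}+\sqrt N/n$, and we identify its leading term. For the standardized statistic this holds for $z$ up to order $\min\{\delta^{-1/3},N^{1/(4m-2)}\}$. For a jackknife-Studentized statistic it holds up to $\delta^{-1/3}$, which is of order $n^{1/6}$ for every $m$ when $N\asymp n$. The error and both zones are of optimal order. We also obtain a nonuniform Berry--Esseen bound on the whole line, with rate $\delta$ and tail exponents of optimal order. All budgets are allowed, and all constants depend on $m$ alone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X_1,\dots,X_n$ be independent $\cN_d(0,\Theta)$ vectors, with $\Theta$ positive definite. Many latent variable and graphical models imply a constraint
\[
H:\ f(\Theta)=0,
\]
where $f$ is a polynomial of degree $m\ge2$. The tetrads of factor analysis are the standard example. Normal calibration of the Wald statistic is unreliable when $\nabla f(\Theta)$ is zero or small, that is, when $H$ is singular or nearly so. Sturma, Drton and Leung \cite{SDL} therefore proposed to average an unbiased kernel over a random collection of about $N$ subsamples. Let $T$ denote the standardized average. The main theorem of Leung and Sturma \cite[Theorem 3.1]{LS} gives
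\begin{equation}\label{eq:LS}
\sup_{z}|P(T\le z)-\Phi(z)|\le \frac{C(m)(\log(2n^m+1))^{3m}}{\sqrt n}\qquad(n\le N\le mn)
\end{equation}
under $H$, together with a version for other budgets. The bound is called singularity-agnostic because it involves neither $f$ nor $\Theta$.

Several bounds on the absolute error have appeared since. Leung \cite{L} reaches the rate $n^{-1/2}$ for general kernels when $N\asymp n$, with a constant that deteriorates near degeneracy. His small-budget bound is refined in \cite{NZL}, and deterministic designs are treated in \cite{MA}. An absolute error of order $n^{-1/2}$, however, cannot certify the very small $p$-values that are needed when many constraints are screened. For these one needs a Cram\'er-type theorem, which controls $P(T>z)/(1-\Phi(z))$.

The closest such theorems that we know of are the following. Shao and Zhou \cite{SZ} treat Studentized complete U-statistics. They require the kernel to be nondegenerate and dominated by its first projection, and the domination fails for every kernel considered here. Fang and Koike \cite{FK} treat Wiener chaos and locally dependent sums, with logarithmic losses. The preprint \cite{LD} proves a self-normalized theorem under local dependence, reaching the zone $o(n^{1/6})$, and applies it to incomplete U-statistics over a deterministic graph. We know of no result that finds the zone for random designs, at all budgets and uniformly across singularities.

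\subsection{New contributions}
Put $\delta=N^{-1/2}+\sqrt N/n$. Uniformly in $d$, $f$ and $\Theta$, we
\begin{enumerate}
\item replace the absolute error in \eqref{eq:LS} by a relative error $C(m)(1+z^3)\delta$ with an explicit leading term, both for $T$ and for its Studentized version (Theorem \ref{thm:cramer});
\item prove a nonuniform Berry--Esseen bound for $T$ on all of $\R$, free of logarithms (Theorem \ref{thm:nonunif});
\item show that the error, the zones and the tail exponents have the best possible order (Propositions \ref{prop:skew} and \ref{prop:lower}, and Corollary \ref{cor:zones}).
\end{enumerate}
For $m\ge3$ and $N\asymp n$, it follows that estimating the variance gives a wider zone than knowing it: $n^{1/6}$ against $n^{1/(4m-2)}$.

The proof applies Cram\'er's change of measure to the data and the Bernoulli samplers together. It uses several known devices: conditioning on the data as in \cite{CK,LS}, the tilt $x-x^2/2$ of Jing, Shao and Wang \cite{JSW}, the method of mixtures \cite{PKL}, and the normal approximation theorem of Chen and Shao \cite{CS}. They can be combined uniformly in $\Theta$ because the tilted data are still Gaussian and every remainder is dominated by a polynomial of bounded degree. A separate argument for the largest kernel values carries the result for $T$ to the edge of its zone.

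\subsection{Outline and notation}
Section \ref{sec:limits} defines the statistics and gives the lower bounds. Section \ref{sec:main} states and proves the main results, using moment inequalities from Section \ref{sec:moments}. Section \ref{sec:disc} lists open points. Two computations are left to the appendices.

We assume throughout that $H$ holds, $m\ge2$, $n>2m$, and that $N$ is an integer with $1\le N\le\binom nm$. The letters $C,c$ denote positive constants that depend only on $m$ and may change from line to line. The same applies to the constants in $O(\cdot)$ and $\asymp$. We write $\phi$ for the standard normal density, $\bPhi=1-\Phi$, and $\|\cdot\|_q$ for the $L^q$ norm. The index $\iota$ runs over the $m$-subsets of $[n]=\{1,\dots,n\}$. For a symmetric kernel $k$, we let $k_\iota$ be its value at $(X_i)_{i\in\iota}$ and $U[k]$ be the average of all the $k_\iota$. The notation $U[\cdot]$ is also used for other arrays indexed by $\iota$.

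\section{How far into the tails can normality hold?}\label{sec:limits}

\subsection{The statistics}
Let $h(x_1,\dots,x_m)$ be the kernel of \cite{SDL,LS}. It is obtained by replacing each monomial $\theta_{u_1v_1}\cdots\theta_{u_jv_j}$ of $f$ with $\prod_{i\le j}x_{iu_i}x_{iv_i}$ and then symmetrizing. Thus $\E h=f(\Theta)=0$, and $h$ has degree at most two in each argument. Put
\[
g(x)=\E h(x,X_2,\dots,X_m),\quad \sigma_g^2=\E g^2,\quad\sigma_h^2=\E h^2,\quad \alpha=\frac nN,\quad \sigma^2=m^2\sigma_g^2+\alpha\sigma_h^2 .
\]
We have $\sigma_h>0$ and $m\sigma_g^2\le\sigma_h^2$. The hypothesis is singular exactly when $\sigma_g=0$.

Let the $Z_\iota$ be independent Bernoulli variables with mean $p=N/\binom nm$, independent of the data. Define
\[
\hat N=\sum_\iota Z_\iota,\qquad S=\sum_\iota Z_\iota h_\iota,\qquad U'=S/\hat N,\qquad T=\sqrt n\,U'/\sigma .
\]
The Studentized statistic is $\hat T=\sqrt n\,U'/\hat\sigma$, where
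\[
\hat\sigma^2=m^2\hat\sigma_g^2+\frac{\alpha}{\hat N}\sum_\iota Z_\iota(h_\iota-U')^2,\qquad
\hat\sigma_g^2=\frac1n\sum_{i}\Big(\hat g_i-\frac1n\sum_j\hat g_j\Big)^2 .
\]
We use the conventions $0/0=0$ and $x/0=\pm\infty$ for $\pm x>0$. Two choices of $\hat g_i$ are considered.
\begin{itemize}
\item The \emph{jackknife} averages $h_\iota$ over all $\iota\ni i$. For fixed $f$, inclusion--exclusion expresses these averages through power sums, so together they cost $O(n)$ operations.
\item The \emph{block estimator} averages $h_{\{i\}\cup J}$ over $\lfloor (n-1)/(m-1)\rfloor$ fixed disjoint $(m-1)$-subsets $J$ of $[n]\setminus\{i\}$. This is the divide-and-conquer construction of \cite{CK,SDL}, with all $n$ indices used.
\end{itemize}

\subsection{The first obstruction: skewness}
Write $g_i=g(X_i)$ and $h=h(X_1,\dots,X_m)$, and set
\[
(\beta_1,\beta_2,\beta_3,\beta_4)=\frac1{\sqrt n\,\sigma^3}\Big(m^3\E g_1^3,\ \ m^3(m-1)\E[hg_1g_2],\ \ m^2\alpha\,\E[h^2g_1],\ \ \alpha^2\E h^3\Big).
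\]
The leading terms of the relative errors of $T$ and $\hat T$ will be $\gamma z^3$ and $\hat\gamma z^3$, with the deterministic coefficients
\begin{equation}\label{eq:gamma}
\gamma=\frac{\beta_1+3\beta_2+3\beta_3+\beta_4}{6},\qquad \hat\gamma=-\frac{2\beta_1+3\beta_2+2\beta_4}{6}.
\end{equation}
Let $\cH_m$ be the set of all pairs $(f,\Theta)$, in any dimension, with $\deg f=m$ and $f(\Theta)=0$.

\begin{proposition}\label{prop:skew}
For every $n$ and $N$ there is a pair in $\cH_m$ with $\gamma\ge c\delta$ and $\hat\gamma\le-c\delta$.
\end{proposition}

\begin{proof}
Take $d=1$, $\Theta=1$ and $V_i=(X_i^2-1)/\sqrt2$. For $0\le\tau\le1$, the function
\[
h=\tau\sum_{i\le m}V_i+\sum_{i<j\le m}V_iV_j+V_1\cdots V_m
\]
is the kernel of a polynomial of degree $m$. Here $g_i=\tau V_i$ and $\sigma_h\asymp1$. Since $\E V_i=0$ and $\E V_i^3>0$, all $\beta_j$ are nonnegative. If $N\le n$, take $\tau=0$, so that $\beta_4\ge cN^{-1/2}\ge c\delta$. If $N>n$, take $\tau=\sqrt\alpha$. Then $\sigma\asymp\sqrt\alpha$ and $\beta_2\ge c\sqrt N/n\ge c\delta$.
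\end{proof}

\subsection{The second obstruction: non-Gaussian tails}
For $z\ge0$, define
\[
\Lambda_0(z)=\min\Big\{\frac{zn}{\sqrt N},\ \ (z\sqrt N)^{1/m},\ \ N+\Big(\frac z{\sqrt N}\Big)^{1/m}\Big\},\qquad \Lambda(z)=\min\{z^2,\Lambda_0(z)\}.
\]
The three terms of $\Lambda_0$ correspond to three ways of making $T$ large: a shift of the whole sample, one large kernel value, and an almost empty design. Appendix \ref{app:lower} proves that each of them occurs.

\begin{proposition}\label{prop:lower}
If $N\le n^2/8$ and $z\ge1$, then $\sup_{\cH_m}P(T>z)\ge c\,e^{-C\Lambda_0(z)}$.
\end{proposition}

\section{Singularity-agnostic tail approximations for $T$ and $\hat T$}\label{sec:main}

Our results show that these are the only obstructions. Put
\[
a=m\sigma_g/\sigma,\qquad b=\sqrt\alpha\,\sigma_h/\sigma,\qquad \eps=b\delta .
\]
Since $a^2+b^2=1$, we have $\eps\le\delta$. The next theorem therefore remains true with $\delta$ in place of $\eps$, and then its ranges and errors do not depend on $(f,\Theta)$.

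\begin{theorem}[Cram\'er-type expansions]\label{thm:cramer}
We have $|\gamma|+|\hat\gamma|\le C\eps$, and there is $c_0=c_0(m)\in(0,1]$ such that the following hold.
\begin{enumerate}
\item[(i)] For $0\le z\le\min\{\eps^{-1/3},\,c_0N^{1/(4m-2)}\}$,
\[
\bigg|\frac{P(T>z)}{\bPhi(z)}-e^{\gamma z^3}\bigg|\le C(1+z)^2\eps .
\]
\item[(ii)] With the jackknife, for $0\le z\le\eps^{-1/3}$,
\[
\bigg|\frac{P(\hat T>z)}{\bPhi(z)}-e^{\hat\gamma z^3}\bigg|\le C(1+z)^2\eps .
\]
\item[(iii)] With the block estimator, the bound in (ii) holds for $0\le z\le\eps^{-1/(2m+2)}$.
\end{enumerate}
In particular, each ratio is $1+O((1+z^3)\delta)$ in its range.
\end{theorem}

Lower tails are obtained by replacing $f$ with $-f$.

\begin{theorem}[Nonuniform Berry--Esseen bound]\label{thm:nonunif}
For all $z\in\R$,
\[
|P(T\le z)-\Phi(z)|\le C\Big(\frac1{\sqrt N}+\frac{\sqrt N}n\Big)e^{-c\Lambda(|z|)} .
\]
\end{theorem}

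\begin{corollary}[The zones are optimal]\label{cor:zones}
Fix $m$, let $n,N\to\infty$ with $\delta\to0$, and let $z_n\ge1$. Call $[0,z_n]$ a normal zone of a statistic if its tail probability divided by $\bPhi(z)$ tends to $1$, uniformly over $z\in[0,z_n]$ and $\cH_m$.
\begin{enumerate}
\item[(i)] With the jackknife, $[0,z_n]$ is a normal zone of $\hat T$ if and only if $z_n^3\delta\to0$.
\item[(ii)] It is a normal zone of $T$ if $z_n^3\delta\to0$ and eventually $z_n\le c_0N^{1/(4m-2)}$. The same two conditions, with a larger constant $C_0(m)$ in place of $c_0$, are necessary.
\end{enumerate}
\end{corollary}

We add three comments.
\begin{enumerate}
\item[(a)] For $n\le N\le mn$, Theorem \ref{thm:nonunif} replaces the factor $(\log(2n^m+1))^{3m}$ in \eqref{eq:LS} by $e^{-c\Lambda(|z|)}\le1$. When $\delta$ is small, Proposition \ref{prop:skew} and Theorem \ref{thm:cramer} show that the worst relative error is of exact order $z^3\delta$ for $z\ge C$ in the stated ranges. Thus the factor $\delta$ is optimal. Under the conditions of Proposition \ref{prop:lower}, the worst absolute error is at least $ce^{-C\Lambda(z)}$ whenever $z^2\ge C\Lambda_0(z)$. Thus the non-Gaussian exponents are optimal too.
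\item[(b)] The zone of $\hat T$ is widest at $N\asymp n$, where it is $o(n^{1/6})$. The zone of $T$ is widest at $N\asymp n^{(2m-1)/(m+1)}$, where it is $o(n^{1/(2m+2)})$. For $m\ge3$ this budget is superlinear. As an application, Bonferroni's procedure with normal quantiles, the jackknife and $N\asymp n$ is asymptotically valid for $\exp(o(n^{1/3}))$ constraints of degree $m$, whatever their singularities.
\item[(c)] Beyond the ranges of Theorem \ref{thm:cramer}, the tails are $O(\eps)$ by monotonicity. Hence all three statistics are within Kolmogorov distance $C\eps$ of $\cN(0,1)$. For the block estimator this answers the question in \cite[Section 5.2]{LS}. Moreover $\eps\le N^{-1/2}+\sigma_h/(\sigma\sqrt n)$, so at a regular point the theorem is informative up to the complete U-statistic $N=\binom nm$.
\end{enumerate}

From now on we rescale $f$ so that $\sigma_h=1$. Then
\begin{equation}\label{eq:eps}
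\frac1{\sqrt n\,\sigma}=\frac{b\sqrt N}{n}\le\eps,\qquad pb^2\le4\eps^2,\qquad \frac1{\sqrt n}+\frac1{\sqrt N}+\frac\sigma{\sqrt n}\le C\eps .
\end{equation}
The second bound uses $\binom nm\ge n^2/4$. The third follows from $\sigma^2\le m+\alpha$, which gives $\sigma\le C$ if $N\ge n$ and $b\ge c$ if $N\le n$. Define
\[
\xi_i=\xi(X_i)=\frac{m\,g_i}{\sqrt n\,\sigma},\qquad A=\sum_i\xi_i,\qquad D=\frac{\sqrt n\,U[h]}\sigma-A,\qquad\hat a=\frac{m\hat\sigma_g}{\sigma}.
\]
We repeatedly use hypercontractivity \cite[Theorem 5.10]{J}: a polynomial $F$ of degree at most $k$ in a Gaussian vector satisfies
\begin{equation}\label{eq:hyper}
\|F\|_q\le C(k)\,q^{k/2}\|F\|_2\qquad(q\ge2).
\end{equation}
With H\"older's inequality it gives $|\beta_1|+|\beta_3|\le C/\sqrt n$, $|\beta_2|\le C/(\sqrt n\sigma)$ and $|\beta_4|\le C/\sqrt N$. So every $\beta_j$ is $O(\eps)$. The following bounds are proved in Section \ref{sec:moments}.

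\begin{lemma}[Moment bounds]\label{lem:mom}
Let $q\ge2$.
\begin{enumerate}
\item[(i)] If $q\le n$, then $\|A\|_q\le C\sqrt q$ and $\|D\|_q\le Cq/(\sqrt n\sigma)$.
\item[(ii)] If $q\le\sqrt n$, then $\|U[h^2]-1\|_q\le C\sqrt{q/n}$. Also $\|\hat\sigma_g-\sigma_g\|_q$ is at most $C\sqrt{q/n}$ for the jackknife, and at most $Cq^m/\sqrt n$ for the block estimator.
\item[(iii)] $\|U[|h|^3]\|_q\le C(1+q^3/n)^m$. For any family $\mathcal F$ of $m$-subsets, $\|\sum_{\iota\in \mathcal F}|h_\iota|\|_q\le C(|\mathcal F|+q)^m$.
\item[(iv)] $\|bS/\sqrt N\|_q\le C(\sqrt q+q\sqrt N/n+q^m/\sqrt N)$.
\end{enumerate}
\end{lemma}

\subsection{A joint change of measure}
In proving Theorem \ref{thm:cramer} we may assume that $\eps$ is below a small constant, since otherwise $z$ is bounded and the claims are trivial. Then $n$ and $N$ are large, by \eqref{eq:eps}. By right-continuity we may also assume $z>0$. Let $\ell=\eps^{-2/3}$ in parts (i) and (ii), and $\ell=\eps^{-1/(m+1)}$ in part (iii). Put
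\[
\bz=1+z,\qquad r=\bz\eps .
\]
Then $z^2\le\ell\le C\min(n,N)^{1/3}$ and $\bz^3\eps\le8$. Call a quantity \emph{negligible} if it is $O(re^{-z^2/2})$. This is the error we can afford, because $\bPhi(z)\asymp e^{-z^2/2}/\bz$. Both $e^{-\ell}$ and $e^{-cN}$ are negligible.

Apply Lemma \ref{lem:mom} and Markov's inequality with $q=2\ell$. For a suitable $C$, the event
\[
\cG=\Big\{|A|\le C\sqrt\ell,\ \ |D|\le C/\sqrt\ell,\ \ |U[h^2]-1|+|\hat a-a|\le C/\ell,\ \ U[|h|^3]\le C\Big\}
\]
satisfies $P(\cG^c)\le e^{-2\ell}$. It depends only on the data. In part (i) we omit the condition on $\hat a$.

For $0<\lambda\le2\bz$, let
\[
t=\frac{\lambda b}{\sqrt N},\qquad y_\iota=\varphi(th_\iota)-\frac\kappa N,\qquad Y_\lambda=\sum_\iota Z_\iota y_\iota ,
\]
where $\varphi$ and $\kappa$ are chosen as follows. In the standardized case we only use $\lambda=z$.
\[
\begin{array}{l|cccc}
 &\varphi(x)&\kappa&\chi_2&\chi_3\\ \hline
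\text{standardized}&\min(x,1)&z^2&1/2&1/6\\
\text{Studentized}&x-x^2/2&(\lambda^2\hat a^2+z^2)/2&0&-1/3
\end{array}
\]
In both cases $y_\iota\le1$ and $|\varphi(x)-x|\le x^2$. The functions $e^\varphi$ and $\varphi e^\varphi$ are bounded, and they are smooth near $0$. So, for a constant $\chi_3'$ and all real $x$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
e^{\varphi(x)}-1&=x+\chi_2x^2+\chi_3x^3+O(\min(|x|^3,x^4)),\\
\varphi(x)e^{\varphi(x)}&=x+(\chi_2+\tfrac12)x^2+\chi_3'x^3+O(x^4).
\end{aligned}
\end{equation}

Define a probability $Q_\lambda$ as follows. The data are i.i.d.\ with density $e^{\lambda\xi}/\E e^{\lambda\xi_1}$ relative to $\cN_d(0,\Theta)$. Given the data, the $Z_\iota$ are independent Bernoulli variables with means
\[
p_\iota=\frac{pe^{y_\iota}}{1+p(e^{y_\iota}-1)} .
\]
Since $\|\xi_1\|_q\le Cq/\sqrt n$ and $\lambda\le Cn^{1/6}$, the density is well defined, and
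\begin{equation}\label{eq:cgf}
n\log\E e^{\lambda\xi_1}=\lambda^2a^2/2+\lambda^3\beta_1/6+O(\lambda^4/n).
\end{equation}
The function $\xi$ is a quadratic form plus a constant, so the data are again centered Gaussian under $Q_\lambda$. For every nonnegative random variable $F$,
\begin{equation}\label{eq:change}
\E[Fe^{Y_\lambda}]=e^{-z^2/2}\,\E_{Q_\lambda}[Fe^{R}],
\end{equation}
where $R$ is the following function of the data:
\[
R=\sum_\iota\log\big(1+p(e^{y_\iota}-1)\big)-\lambda A+n\log\E e^{\lambda\xi_1}+z^2/2 .
\]
From $y_\iota\le1$ we get
\begin{equation}\label{eq:p}
\begin{gathered}
p_\iota\le3p,\qquad |p_\iota-p|\le Cp|y_\iota|,\qquad|p_\iota-pe^{y_\iota}|\le Cp^2|y_\iota|,\\
0\le p(e^{y_\iota}-1)-\log\big(1+p(e^{y_\iota}-1)\big)\le Cp^2y_\iota^2 .
\end{gathered}
\end{equation}
For the last bound with $p>1/2$, note that the logarithm is at least $py_\iota$ by Jensen's inequality. Finally, put $u=NU[e^{\varphi(th)}-1]$. Then $U[e^y]=e^{-\kappa/N}(1+u/N)$, and hence
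\begin{equation}\label{eq:u}
NU[e^y-1]=u-\kappa+O\big(\kappa(|u|+\kappa)/N\big).
\end{equation}

\begin{lemma}\label{lem:R}
On $\cG$ we have $R\le C$, uniformly in $\lambda$. Also $Q_z(\cG^c)\le C\eps$.
\end{lemma}

\begin{proof}
Note that $NtU[h]=\lambda(A+D)$ and $Nt^2=\lambda^2b^2$. On $\cG$, \eqref{eq:taylor} gives $u=\lambda A+\chi_2\lambda^2b^2+O(1)$. In both cases, $\kappa=\chi_2\lambda^2b^2+(\lambda^2a^2+z^2)/2+O(1)$ on $\cG$. The error in \eqref{eq:u} is then $O(\ell^2/N)=O(1)$. Now $\log(1+x)\le x$ and \eqref{eq:cgf} give $R\le C$.

By \eqref{eq:cgf}, the density of the tilted sample at $\lambda=z$ has $L^2(P)$ norm at most $Ce^{z^2/2}$. The Cauchy--Schwarz inequality gives $Q_z(\cG^c)\le Ce^{z^2/2-\ell}\le C\eps$.
\end{proof}

\subsection{Normal approximation under the tilted measure}
Adjoin independent standard normal variables $G_1,\dots,G_n$, and put $G=n^{-1/2}\sum_i G_i$. For deterministic $s\ge0$, write
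\[
F=O_*(s)
\]
if $|F|\le s\,\Gamma$ for a nonnegative polynomial $\Gamma$ in $(X_i,G_i)_{i\le n}$ with degree at most $C$ and $\|\Gamma\|_{L^2(Q_\lambda)}\le C$. By \eqref{eq:hyper}, such bounds can be added and multiplied, and they control every fixed moment. Since $|x|\le1+x^2$, any polynomial $F$ of bounded degree is $O_*(\|F\|_{L^2(Q_\lambda)})$. The next lemma is proved in Appendix \ref{app:tilt}.

\begin{lemma}\label{lem:tilt}
Uniformly in $0<\lambda\le2\bz$, we have $\E_{Q_\lambda}A=\lambda a^2+O(\lambda^2\eps)$, $\var_{Q_\lambda}A=a^2+O(r)$, and
\begin{gather*}
D=\lambda^2\beta_2/2+O_*(r),\qquad b^2U[h^2]=b^2+\lambda\beta_3+O_*(\eps),\\
\hat a^2=a^2+\lambda(\beta_1+2\beta_2)+O_*(\eps).
\end{gather*}
Moreover $U[h^j]=\E h^j+O_*(r)$ and $U[|h|^j]=O_*(1)$ for $1\le j\le8$.
\end{lemma}

\begin{proposition}\label{prop:core}
Let $\gamma_*=\gamma$ in the standardized case and $\gamma_*=\hat\gamma$ in the Studentized case. For $0\le w\le r$,
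\[
P(Y_z>-zw)=e^{\gamma_*z^3}\bPhi(z)+O(re^{-z^2/2}).
\]
\end{proposition}

\begin{proof}
Take $\lambda=z$ and $Q=Q_z$. Put
\[
W=Y_z/z+w,\qquad R'=R+zw-\gamma_*z^3,\qquad\psi(x)=e^{-zx}1\{x>0\}.
\]
By \eqref{eq:change}, $P(W>0,\,\cG)=e^{-z^2/2+\gamma_*z^3}\E_Q[1_\cG e^{R'}\psi(W)]$. Since $\E\psi(G)=e^{z^2/2}\bPhi(z)$, it suffices to show that
\begin{equation}\label{eq:goal}
\E_Q[1_\cG e^{R'}\psi(W)]=\E\psi(G)+O(r).
\end{equation}
The function $\psi$ has total variation $2$, and $R'\le C$ on $\cG$.

\emph{Step 1: the exponent.} We have $t\le Cr$ and $\kappa=O_*(z^2)$. By \eqref{eq:eps}, $\kappa/(Nt)=O_*(z\sigma/\sqrt n)=O_*(r)$. Since $|y_\iota/t-h_\iota|\le th_\iota^2+\kappa/(Nt)$, Lemma \ref{lem:tilt} gives
\begin{equation}\label{eq:y}
U[y^2]=t^2(1+O_*(r)),\qquad U[|y|^3]=O_*(t^3).
\end{equation}
By \eqref{eq:taylor} and the same lemma,
\[
u=zA+\chi_2z^2b^2+z^3(\beta_2/2+\chi_2\beta_3+\chi_3\beta_4)+O_*(zr).
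\]
In particular $u=O_*(z\bz)$, so the error in \eqref{eq:u} is $O_*(z^3\bz/N)=O_*(zr)$. By \eqref{eq:p}, replacing the sum of logarithms in $R$ by $NU[e^y-1]$ costs $O_*(pNt^2)=O_*(z^2\eps^2)$.

In the standardized case $\kappa=\chi_2z^2b^2+z^2(a^2+1)/2$. In the Studentized case it equals the same expression plus $z^3(\beta_1/2+\beta_2)+O_*(zr)$. Inserting these formulas and \eqref{eq:cgf} into $R$, the terms $zA$ and the quadratic terms cancel. The cubic terms add up to $\gamma_*z^3$, by \eqref{eq:gamma}. Thus
\begin{equation}\label{eq:Rprime}
R'=O_*(zr).
\end{equation}

\emph{Step 2: conditional moments.} Let $\mu$ and $s^2$ be the mean and variance of $W$ under $Q$, given the data. Put $u'=NU[\varphi(th)e^{\varphi(th)}]$, which is $O_*(z\bz)$. By \eqref{eq:p},
\[
z\mu=NU[ye^y]+O_*(zr)=e^{-\kappa/N}(u'-\kappa-\kappa u/N)+O_*(zr)=u'-\kappa+O_*(zr).
\]
Expanding $u'$ by \eqref{eq:taylor} as in Step 1 gives $\mu=A-za^2+\nu'+O_*(r)$, with a deterministic $\nu'=O(z^2\eps)$. Hence
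\begin{equation}\label{eq:mu}
\mu=A-\E_QA+\nu+O_*(r),\qquad \nu\text{ deterministic},\quad|\nu|\le C\bz r .
\end{equation}
Next, \eqref{eq:p} and \eqref{eq:y} give
\begin{equation}\label{eq:s}
\begin{aligned}
s^2=z^{-2}\sum_\iota p_\iota(1-p_\iota)y_\iota^2&=b^2\big(1-p+O_*(r)\big),\\
z^{-3}\sum_\iota p_\iota|y_\iota|^3&=O_*(b^3/\sqrt N).
\end{aligned}
\end{equation}
Since $|s-b|\le|s^2-b^2|/b$ and $bp\le2\eps$, it follows that $s=b+O_*(r)$.

\emph{Step 3: the samplers.} Suppose first that $p\le1/2$. Put $W_1=\mu+sG$ and $\omega=1$. By \eqref{eq:s} and Markov's inequality, $Q(s<b/2)\le Cr$. On $\{s\ge b/2\}$, the classical Berry--Esseen theorem bounds the Kolmogorov distance between the conditional laws of $W$ and $W_1$ by $O_*(N^{-1/2})$. So replacing $W$ by $W_1$ in \eqref{eq:goal} costs $O(r)$.

If $p>1/2$, then $b\le C\eps$ and $s=O_*(r)$. Let $W_1$ be the conditional quantile function of $W$ given the data, evaluated at an independent uniform variable $\zeta$. This replacement costs nothing. By Chebyshev's inequality, $|W_1-\mu|\le s\omega$ with $\omega=\min(\zeta,1-\zeta)^{-1/2}$.

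Now define
\[
W_0=\frac{A-\E_QA+bG}{(\var_QA+b^2)^{1/2}},\qquad W_2=W_1-R'/z .
\]
The denominator of $W_0$ is $1+O(r)$. In both cases, \eqref{eq:Rprime}--\eqref{eq:s} provide a nonnegative polynomial $\Gamma$ of bounded degree, with $\|\Gamma\|_{L^2(Q)}\le Cr$, such that
\begin{equation}\label{eq:sandwich}
W_1,W_2\in[W_-,W_+],\qquad W_\pm=W_0+\nu\pm\omega\Gamma .
\end{equation}
Here $\omega\ge1$ is independent of $(X_i,G_i)_{i\le n}$, and $\E\omega\le3$.

\emph{Step 4: the data.} We use the following theorem \cite[Theorem 2.1]{CS}. Suppose that $W_0=\sum_i\zeta_i$ has variance one, where $\zeta_i$ is a centered function of the $i$-th of $n$ independent variables. Let $\Delta$ and $\Delta_i$ be functions of these variables, with $\Delta_i$ not depending on the $i$-th. Then the Kolmogorov distance from $W_0+\Delta$ to $\cN(0,1)$ is at most
\[
6.1\sum_i\E|\zeta_i|^3+\E|W_0\Delta|+\sum_i\E|\zeta_i(\Delta-\Delta_i)| .
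\]
Apply this under $Q$, conditionally on $\omega$, with $\Delta=\pm\omega\Gamma$. Let $\Delta_i$ be the average of $\Delta$ over $(X_i,G_i)$. Each Hoeffding component of $\Gamma$ involves at most $C$ indices, so $\sum_i\|\Delta-\Delta_i\|_2^2\le C\|\Delta\|_2^2$. By Cauchy--Schwarz, the bound is at most $C(n^{-1/2}+\omega r)$.

After averaging over $\omega$, both $W_\pm$ are within Kolmogorov distance $Cr$ of $\cN(\nu,1)$. By \eqref{eq:sandwich} the same holds for $W_2$, and $Q(W_-\le0<W_+)\le Cr$. Outside the latter event, $e^{R'}\psi(W_1)=\psi(W_2)$. On $\cG$ both sides are bounded. With Lemma \ref{lem:R} we obtain
\[
\E_Q[1_\cG e^{R'}\psi(W_1)]=\E_Q\psi(W_2)+O(r)=\int_0^\infty e^{-zx}\phi(x-\nu)\,dx+O(r).
\]
Replacing $\nu$ by $0$ changes the integral by $O(|\nu|/\bz)=O(r)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cramer}(i)}
Let $Q=Q_z$ and $B=\sum_\iota Z_\iota(th_\iota-1)_+$. Then $Y_z+B=(\hat N/N)(zT-z^2)$, so $\{T>z\}=\{Y_z+B>0\}$. By Proposition \ref{prop:core}, it remains to show that $P(Y_z+B>0,\,B>0,\,\cG)$ is negligible.

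Put $q_0=N^{1/(3m)}$. We claim that, for $\mathbb P\in\{P,Q\}$ and a constant $C_1$,
\begin{equation}\label{eq:big}
\mathbb P(B>C_1tq^m,\ \cG)\le2e^{-q}\qquad(q\ge q_0).
\end{equation}
Let $K$ be the number of $\iota$ with $Z_\iota=1$ and $th_\iota>1$. Given the data, $K$ is a sum of independent indicators. Its mean is at most $3Nt^3U[|h|^3]$, which is bounded on $\cG$. Take $k=\lceil5mq/\log N\rceil$. As $N$ is large, $N^{1/(4m)}\le k\le q$, and therefore
\[
\mathbb P(K>k,\ \cG)\le C^k/k!\le e^{-q}.
\]
For $K\le k$, take a union bound over the family of indices counted by $K$. Since $p_\iota\le3p$, for $x>0$ we get
\[
\mathbb P(K\le k,\ B>x)\le\sum_{j=1}^k(3N)^j\max_{|\mathcal F|=j}\mathbb P\Big(t\sum_{\iota\in \mathcal F}|h_\iota|>x\Big).
\]
Here $\sum_{j\le k}(3N)^j\le e^{C_2q}$. The second bound in Lemma \ref{lem:mom}(iii) also holds under $Q$, because its proof uses only Gaussianity and $\|h\|_2\le C$. Markov's inequality with the moment of order $(C_2+1)q$ now proves \eqref{eq:big}.

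Let $q_1=N^{1/(2m-1)}\ge q_0$. The assumption $z\le c_0\sqrt{q_1}$ gives $tq_1^{m-1}\le c_0$ and $tq_0^m\le c_0$. Choose $c_0\le1/(2C_1)$. Then \eqref{eq:big} yields
\[
\mathbb P(B>x,\ \cG)\le2e^{-\max(2x,\,q_0)}\qquad(1\le x\le q_1/2).
\]
In particular $P(B>q_1/2,\,\cG)\le2e^{-z^2/2}e^{-q_1/2}$ is negligible. By \eqref{eq:change} and Lemma \ref{lem:R}, the remaining probability is at most
\begin{align*}
\E\big[e^{Y_z+B};\ 0<B\le q_1/2,\ \cG\big]
&\le Ce^{-z^2/2}\Big(eQ(B>0)+\int_1^{q_1/2}e^xQ(B>x,\,\cG)\,dx\Big)\\
&\le Ce^{-z^2/2}\big(Nt^6\,\E_Qh^6+e^{-q_0/4}\big).
\end{align*}
This is negligible, since $Nt^6\le z^6/N^2\le 1/N$. \qed

\subsection{Proof of Theorem \ref{thm:cramer}(ii) and (iii)}
Put $v^2=\hat a^2+b^2\hat N^{-1}\sum_\iota Z_\iota h_\iota^2$, with $v\ge0$. Then $\hat\sigma^2/\sigma^2=v^2-T^2/N$. As for Student's statistic, it follows that
\[
\{\hat T>z\}=\{T>z'v\},\qquad z'=z(1+z^2/N)^{-1/2}.
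\]
Replacing $z$ by $z'$ multiplies $e^{\hat\gamma z^3}\bPhi(z)$ by $1+O(\bz^4/N)=1+O(\bz^2\eps)$. It is therefore enough to prove the expansion for $P(T>zv)$.

Let $\cE=\cG\cap\{|\hat N-N|\le N/2\}\cap\{v\ge1/2\}$. We first check that $P(\cE^c)$ is negligible. For a large constant $M$, on $\cG$,
\[
U[\min(h^2,M^2)]\ge U[h^2]-U[|h|^3]/M\ge0.9 .
\]
By Chernoff's bounds, outside an event of conditional probability $Ce^{-cN}$ we then have $|\hat N-N|\le N/2$ and $\sum_\iota Z_\iota\min(h_\iota^2,M^2)\ge3N/4$. These imply $v^2\ge\hat a^2+b^2/2\ge1/2-C/\ell\ge1/4$, as required.

The definition of $Y_\lambda$ can be rewritten as
\begin{equation}\label{eq:Ylambda}
Y_\lambda=\frac{\hat N}N\Big(\lambda(T-zv)-\frac{(\lambda v-z)^2}2\Big).
\end{equation}
So $Y_z>0$ implies $T>zv$, and Proposition \ref{prop:core} gives the lower bound. Conversely, on $\cE\cap\{(v-1)^2\le\eps\}$, the event $T>zv$ implies $Y_z>-z^2\eps$. Proposition \ref{prop:core} with $w=z\eps$ covers this part of the upper bound.

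It remains to treat $\cE'=\cE\cap\{(v-1)^2>\eps\}$. On $\cE\cap\{T>zv\}$, \eqref{eq:Ylambda} gives $Y_\lambda\ge-1$ for all $\lambda\in[z/v,\bz/v]$. This interval has length $1/v$ and lies in $(0,2\bz]$. By \eqref{eq:change} and Lemma \ref{lem:R},
\begin{equation}\label{eq:mix}
P(T>zv,\ \cE')\le e\int_0^{2\bz}\E[ve^{Y_\lambda};\cE']\,d\lambda\le C\bz e^{-z^2/2}\sup_{\lambda\le2\bz}\E_{Q_\lambda}[v;\cE'].
\end{equation}
On $\cE$ we have $|v-1|\le|v^2-1|\le\Delta$, where
\[
\Delta=|\hat a^2-a^2|+2|J|,\qquad J=N^{-1}\sum_\iota Z_\iota(h_\iota^2-1).
\]
By \eqref{eq:p} and Lemma \ref{lem:tilt}, the conditional mean of $J$ under $Q_\lambda$ is
\[
U[h^2]-1+O\big(U[|y|(1+h^2)]\big)=O_*(r).
\]
By Rosenthal's inequality, its conditional eighth central moment is at most
\[
CN^{-4}U[(h^2-1)^2]^4+CN^{-7}U[(h^2-1)^8]=O_*(N^{-4}).
\]
Also $\hat a^2-a^2=O_*(r)$. Hence $\|\Delta\|_{L^8(Q_\lambda)}\le Cr$, and
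\[
\E_{Q_\lambda}[v;\cE']\le\eps^{-3}\,\E_{Q_\lambda}[(1+\Delta)\Delta^6]\le C\bz^6\eps^3\le C\eps .
\]
So \eqref{eq:mix} is negligible. \qed

\subsection{Proof of Theorem \ref{thm:nonunif}}
Let $z\ge0$. On $\{\hat N\ge N/2\}$ we have $|T|\le2b|S|/\sqrt N$. Lemma \ref{lem:mom}(iv) and Markov's inequality give
\[
P(|T|>z,\ \hat N\ge N/2)\le C\exp\big(-c\min\{z^2,\ zn/\sqrt N,\ (z\sqrt N)^{1/m}\}\big).
\]
Given the samplers, $U'$ is zero or an average of variables $h_\iota$. Its conditional $L^q$ norm is thus at most $Cq^m$. Also $|T|\le\sqrt N|U'|$ and $P(\hat N<N/2)\le e^{-N/8}$. Therefore
\[
P(|T|>z,\ \hat N<N/2)\le C\exp\big(-N/8-c(z/\sqrt N)^{1/m}\big).
\]
Together these bounds give
\begin{equation}\label{eq:crude}
P(T>z)+\bPhi(z)\le Ce^{-c\Lambda(z)} .
\end{equation}
This suffices if $\delta\ge1$. Otherwise put $z_*=c_0\delta^{-1/(2m-1)}$. Since $N\ge\delta^{-2}$, Theorem \ref{thm:cramer}(i) applies on $[0,z_*]$. There it gives
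\[
|P(T>z)-\bPhi(z)|\le C(1+z^3)\delta\bPhi(z)\le C\delta e^{-z^2/4}.
\]
For $z\ge z_*$, all four terms in $\Lambda(z)$ are at least $c\delta^{-1/m}$. Half of the exponent in \eqref{eq:crude} then supplies the factor $\delta$. Negative arguments follow by replacing $f$ with $-f$ and taking left limits. \qed

\subsection{Proof of Corollary \ref{cor:zones}}
Sufficiency is immediate from Theorem \ref{thm:cramer}. For necessity in (ii), take $z=C_0N^{1/(4m-2)}$ with $C_0$ large. Proposition \ref{prop:lower} gives $\sup_{\cH_m}P(T>z)/\bPhi(z)\ge ce^{z^2/4}$. So a normal zone of $T$ must eventually satisfy $z_n\le C_0N^{1/(4m-2)}$.

Now suppose that $[0,z_n]$ is a normal zone of either statistic, and that $z_n^3\delta$ stays away from zero along a subsequence. For a small fixed $\tau>0$, the point $z=\tau\delta^{-1/3}$ then lies in $[0,z_n]$ and in the relevant range of Theorem \ref{thm:cramer}. For the pair in Proposition \ref{prop:skew}, the relative error at this point is at least $c\tau^3-O(\delta^{1/3})$. This is a contradiction. \qed

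\section{Moment inequalities for complete and incomplete U-statistics}\label{sec:moments}

This section proves Lemma \ref{lem:mom}. We need one known inequality; see \cite[Lemma 2.1]{FK} or \cite[Theorem 3.1]{KC}. If $F_1,\dots,F_n$ are i.i.d., $s\ge1$, and $\|F_1\|_q\le Mq^s$ for all $q\ge2$, then
\begin{equation}\label{eq:sum}
\Big\|\frac1n\sum_i(F_i-\E F_i)\Big\|_q\le C(s)M\Big(\sqrt{\frac qn}+\frac{q^s}n\Big)\qquad(q\ge2).
\end{equation}
By \eqref{eq:hyper}, it applies to Gaussian polynomials of degree at most $2s$, with $M=C(s)\|F_1\|_2$.

\begin{proof}[Proof of Lemma \ref{lem:mom}(i) and (ii)]
Let $k$ be a symmetric kernel with $j\le m$ arguments and degree at most $2s$ in each, where $s\in\{1,2\}$. Suppose that $k$ is canonical, meaning that its mean in each argument is zero. We claim that its complete U-statistic satisfies
\begin{equation}\label{eq:canon}
\|U[k]\|_q\le C\big(\sqrt{q/n}+q^s/n\big)^j\|k\|_2 .
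\end{equation}
Choose $j$ disjoint blocks of $\lfloor n/j\rfloor$ indices, and average $k$ over the tuples with one index in each block. The mean of this quantity over all choices of blocks is $U[k]$. By Jensen's inequality it is enough to treat one choice. Apply \eqref{eq:sum} to the last block, conditionally on the others. This leaves an $L^2$ norm in the last argument, which Minkowski's inequality moves outside the remaining $L^q$ norm. Repeating this $j$ times gives \eqref{eq:canon}.

Applying \eqref{eq:canon} to the Hoeffding components of $h$ and $h^2$ proves (i) and the first bound in (ii).

Let $s_g^2$ be the empirical variance of $g_1,\dots,g_n$. If $\sigma_g>0$, then
\[
|s_g-\sigma_g|\le\Big|\frac1n\sum_ig_i\Big|+\frac1{\sigma_g}\Big|\frac1n\sum_ig_i^2-\sigma_g^2\Big| .
\]
So $\|s_g-\sigma_g\|_q\le C\sqrt{q/n}$ by \eqref{eq:sum}, and this is trivial if $\sigma_g=0$. Also $|\hat\sigma_g-s_g|\le\rho$, where $\rho^2=n^{-1}\sum_i(\hat g_i-g_i)^2$. It remains to bound $\rho$.

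For the block estimator, conditioning on $X_i$ gives $\|\hat g_i-g_i\|_2\le C/\sqrt n$. Hence $\|\rho\|_q\le Cq^m/\sqrt n$ by \eqref{eq:hyper}.

For the jackknife, let $I$ be a uniformly random subset of $[n]$ of size $\lfloor n/2\rfloor$. Let $F_I(x)$ be the U-statistic with kernel $h(x,\cdot)-g(x)$, computed from the observations outside $I$. Then $\hat g_i-g_i$ is the average of $F_I(X_i)$ over the sets $I\ni i$. By Jensen's inequality,
\[
\rho^2\le\E_I\Big[\frac1{|I|}\sum_{i\in I}F_I(X_i)^2\Big].
\]
Fix $I$ and condition on the observations outside it. Then $F_I^2$ has degree at most four. Since $q\le\sqrt n$, \eqref{eq:sum} and \eqref{eq:hyper} bound the conditional $L^{q/2}$ norm of the bracket by $C\int F_I^2\,d\cN_d(0,\Theta)$. Minkowski's inequality and \eqref{eq:canon} now give
\[
\|\rho\|_q^2\le C\int\|F_I(x)\|_q^2\,d\cN_d(0,\Theta)(x)\le C\frac qn\|h\|_2^2 .\qedhere
\]
\end{proof}

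The other two parts rest on a comparison that removes the dimension. Let $\eta_1,\dots,\eta_n$ be independent standard exponential variables, and put $\eta_\iota=\prod_{i\in\iota}\eta_i$.

\begin{lemma}\label{lem:dom}
For any $\iota_1,\dots,\iota_k$, with repetitions allowed,
\[
\E\prod_{j\le k}|h_{\iota_j}|\le(C\|h\|_2)^k\,\E\prod_{j\le k}\eta_{\iota_j}.
\]
\end{lemma}

\begin{proof}
Let $k_i$ be the number of $j$ with $i\in\iota_j$. Integrate out $X_1,\dots,X_n$ in turn. At each stage, the $j$-th factor is the $L^2$ norm of $h_{\iota_j}$ in the variables already removed. To remove $X_i$, apply H\"older's inequality with equal exponents to the $k_i$ factors that involve it. By Minkowski's inequality and \eqref{eq:hyper} in degree two, the $L^{k_i}(X_i)$ norm of each is at most $Ck_i$ times its $L^2(X_i)$ norm. The resulting bound is $\|h\|_2^k\prod_i(Ck_i)^{k_i}$. Finally, $k_i^{k_i}\le e^{k_i}k_i!=e^{k_i}\E\eta_i^{k_i}$ and $\sum_ik_i=mk$.
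\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}(iii)]
We may take $q$ to be an integer. Expanding the $q$-th powers and using Lemma \ref{lem:dom},
\[
\|U[|h|^3]\|_q\le C\Big\|\frac1n\sum_i\eta_i^3\Big\|_{mq}^m,\qquad
\Big\|\sum_{\iota\in \mathcal F}|h_\iota|\Big\|_q\le C\Big\|\sum_{i\in\bigcup \mathcal F}\eta_i\Big\|_{mq}^m .
\]
Both claims follow from the bound
\begin{equation}\label{eq:eta}
\Big\|\sum_{i\le k}\eta_i^s\Big\|_q\le C(k+q^s)\qquad(s=1,2,3),
\end{equation}
which is a consequence of \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}(iv)]
We may take $q$ to be an even integer. If $q\ge n$, the preceding argument gives $\|S\|_q\le C(n+q)^m\le Cq^m$. So let $q\le n$. Then
\[
bS/\sqrt N=A+D+bS'/\sqrt N,\qquad S'=\sum_\iota(Z_\iota-p)h_\iota .
\]
By part (i), it suffices to show that
\begin{equation}\label{eq:Sprime}
\|S'\|_q\le C\big(\sqrt{qN}+qN/n+q^m\big).
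\end{equation}
Let the $\epsilon_\iota$ be independent random signs. Symmetrization and Lemma \ref{lem:dom} give
\[
\|S'\|_q\le2\Big\|\sum_\iota\epsilon_\iota Z_\iota h_\iota\Big\|_q\le C\Big\|\sum_\iota\epsilon_\iota Z_\iota\eta_\iota\Big\|_q .
\]
Choose $m$ disjoint blocks of size $n_0=\lfloor n/m\rfloor$ at random. Each $\iota$ meets all of them with the same probability, which is at least $c$. Jensen's inequality therefore gives $\|S'\|_q\le C\|S_m\|_q$, where
\[
S_j=\sum_{(i_1,\dots,i_j)\in[n_0]^j}\epsilon_{i_1\dots i_j}Z_{i_1\dots i_j}\,\eta^{(1)}_{i_1}\cdots\eta^{(j)}_{i_j},\qquad S_0=\epsilon Z .
\]
All variables here are independent, and each $Z$ is Bernoulli$(p)$.

We use a simple inequality of Lata\l a's type \cite{La}. If $W_1,\dots,W_{n_0}$ are i.i.d., symmetric, and independent of the $\eta_i$, then
\begin{equation}\label{eq:onestep}
\Big\|\sum_i\eta_iW_i\Big\|_q\le C\big(\sqrt{qn}\,\|W_1\|_2+qn^{1/q}\|W_1\|_q\big).
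\end{equation}
To prove it, put $M=\max\{(n/q)^{1/2}\|W_1\|_2,\ (n/q)^{1/q}\|W_1\|_q\}$. H\"older's inequality gives $n\E|W_1|^k\le qM^k$ for $2\le k\le q$. Group the terms of the $q$-th moment by the number $l$ of indices that occur. Since $q$ has at most $2^q$ compositions,
\[
\E\Big(\sum_i\eta_iW_i\Big)^q=q!\sum_{k_1+\dots+k_{n_0}=q}\ \prod_i\E W_1^{k_i}\le q!\,(2M)^q\sum_l\frac{q^l}{l!}\le(2eqM)^q .
\]
This proves \eqref{eq:onestep}.

Apply \eqref{eq:onestep} to the sum over $i_j$ in $S_j$, conditionally on $\eta^{(1)},\dots,\eta^{(j-1)}$. The $W_i$ are then conditionally i.i.d.\ copies of $S_{j-1}$, with conditional variance $p\prod_{l<j}\sum_i(\eta_i^{(l)})^2$. Taking $L^q$ norms and using \eqref{eq:eta},
\[
\|S_j\|_q\le C\sqrt{qnp}\,(n+q^2)^{(j-1)/2}+Cqn^{1/q}\|S_{j-1}\|_q,\qquad\|S_0\|_q=p^{1/q}.
\]
We have $qn^{1/q}\le C(n+q^2)^{1/2}$, as one sees by separating the cases $q=2$, $4\le q\le\log n$ and $q>\log n$. Likewise $q^mN^{1/q}\le C(\sqrt N+q^m)$. Since $n^mp\le CN$, iteration gives
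\[
\|S_m\|_q\le C\sqrt{qN}\,(1+q^2/n)^{(m-1)/2}+Cq^m .
\]
Finally, for $q\le n$,
\[
\sqrt{qN}\,(q^2/n)^{(m-1)/2}=\big(q^m\cdot qN/n\big)^{1/2}(q/n)^{(m-2)/2}\le q^m+qN/n .
\]
This proves \eqref{eq:Sprime}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{What is not claimed to be sharp}
Corollary \ref{cor:zones} locates the threshold $N^{1/(4m-2)}$ only up to a constant. We have not tried to optimize the zone for the block estimator, or the dependence of the constants on $m$. The relative error $(1+z^3)\delta$ is sharp, but the remainder $(1+z)^2\eps$ after the skewness correction may not be. For independent sums the corresponding remainder is linear in $1+z$.

\subsection{Other designs and distributions}
Our probabilities are taken over both the data and the samplers, as in \cite{LS}. A version conditional on a typical design would require control of its degrees and codegrees. Gaussianity enters through hypercontractivity and its stability under the tilt. For heavier-tailed observations the tilt $e^{\lambda\xi}$ need not exist, and we expect different zones.

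\appendix

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

Since $\cH_m$ is closed under $f\mapsto-f$, it is enough to bound $P(|T|>z)$ from below. Take $d=2$, $\Theta=I_2$ and $V_i=X_{i1}X_{i2}$. These variables are symmetric, and $P(|V_1|>x)\ge ce^{-2x}$. Both examples below are singular, so $T=\sqrt N\,U'/\sigma_h$.

\subsection{One large kernel value}
Let $f=\theta_{12}^m$, so that $h_\iota=\prod_{i\in\iota}V_i$ and $\sigma_h=1$. The event $1\le\hat N\le4N$ has probability at least $1-e^{-1}-1/4$. Condition on such a design and fix a sampled $\iota$. Then $|h_\iota|>8z\sqrt N$ with probability at least $c\exp(-C(z\sqrt N)^{1/m})$.

Given also all the $|V_i|$, the sum $S$ is a Rademacher chaos of degree $m$, with second moment at least $h_\iota^2$. By Bonami's inequality, its fourth moment is at most $9^m$ times the square of its second. The Paley--Zygmund inequality gives $|S|\ge|h_\iota|/2$ with conditional probability at least $c$. In that case $|T|\ge|S|/(4\sqrt N)>z$.

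\subsection{An almost empty design}
Keep the same $f$. Since $p\le1/2$, we have $P(\hat N=1)\ge e^{-2N}$. On this event $T=\sqrt Nh_\iota$ for the one sampled $\iota$. Hence $P(|T|>z)\ge c\exp(-2N-C(z/\sqrt N)^{1/m})$.

\subsection{A shift of the sample}
Let $f=\theta_{12}^2+\theta_{12}^m$, for which $\sigma_h\asymp1$. Put $\rho^2=Mz/\sqrt N$, with $\rho>0$ and $M=M(m)$ large. If $\rho>1/2$, then
\[
(z\sqrt N)^{1/m}\le(z\sqrt N)^{1/2}\le Cz\le Czn/\sqrt N,
\]
and the first construction suffices.

Otherwise let $P_\rho$ be the law in which $\theta_{12}$ is changed to $\rho$, while the statistic $T$ is kept fixed. Under $P_\rho$ the kernel has mean $f_\rho\ge\rho^2$ and bounded variance, and its first projection has variance $O(\rho^2)$. Hence
\[
\E_\rho(S-\hat Nf_\rho)^2\le C(N+N^2\rho^2/n+N^2/n^2)\le CN^2\rho^4/M .
\]
Also $P(\hat N\ge N/2)\ge1/2$, because the integer mean $N$ is a median of $\hat N$. By Chebyshev's inequality, $U'\ge\rho^2/2$ with $P_\rho$-probability at least $1/4$. This implies $T>z$ if $M$ is large. Finally, $\E(dP_\rho/dP)^2=(1-\rho^2)^{-n}\le e^{2n\rho^2}$. The Cauchy--Schwarz inequality gives $P(T>z)\ge\frac1{16}\exp(-2Mzn/\sqrt N)$. \qed

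\section{Proof of Lemma \ref{lem:tilt}}\label{app:tilt}

Write $Q=Q_\lambda$ and $L_i=e^{\lambda\xi_i}/\E e^{\lambda\xi_i}$. Unmarked norms and expectations refer to $P$. Since $\|\xi_i\|_q\le Cq/\sqrt n$, expansion of the exponential gives
\[
\|L_i-1\|_2\le C\lambda/\sqrt n,\qquad\|L_i-1-\lambda\xi_i\|_2\le C\lambda^2/n .
\]
Let $k$ be a polynomial of bounded degree in $X_1,\dots,X_j$, with $j\le2m$. Expanding $\prod_{i\le j}L_i$ and using \eqref{eq:hyper},
\begin{equation}\label{eq:first}
\E_Qk=\E k+\lambda\sum_{i\le j}\E[k\xi_i]+O(\lambda^2/n)\|k\|_2,\qquad \|k\|_{L^2(Q)}\le C\|k\|_2 .
\end{equation}
Taking $k=\xi_1$ and $k=\xi_1^2$ proves the claims about $A$. Taking $k=h^j$, and using $\var_QU[h^j]\le C/n$, proves those about $U[h^j]$. Here $mb^2\E[h^2\xi_1]=\beta_3$ and $\lambda^2/n\le C\eps$. The bound on $U[|h|^j]$ follows from $|h|^j\le1+h^8$.

Next, $D=(\sqrt n/\sigma)U[k]$ with $k=h-\sum_{i\le m}g_i$, and $\sqrt n/\sigma\le n\eps$. This kernel is orthogonal to every function of a single observation. So only products of at least two factors $L_i-1$ contribute to $\E_Qk$, and
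\[
\E_Qk=\binom m2\lambda^2\,\E[h\xi_1\xi_2]+O(\lambda^3n^{-3/2}).
\]
As $\lambda^3\le C\sqrt n$, this gives $\E_QD=\lambda^2\beta_2/2+O(\eps)$. By the same orthogonality,
\[
\E_Qk(x,X_2,\dots,X_m)=\E\big[k(x,X_2,\dots,X_m)(L_2\cdots L_m-1)\big].
\]
As a function of $x$, this has $L^2(Q)$ norm $O(\lambda/\sqrt n)$. Hoeffding's variance formula gives $\var_QU[k]\le C\bz^2/n^2$. Hence $\var_QD\le Cr^2$, which proves the claim about $D$.

Finally, let $\tilde\sigma_g^2$ be the variance of the first projection of $h$ under $Q$:
\[
\tilde\sigma_g^2=\E_Q\big[h(X_1,\dots,X_m)\,h(X_1,X_{m+1},\dots,X_{2m-1})\big]-(\E_Qh)^2 .
\]
By \eqref{eq:first},
\[
\tilde\sigma_g^2=\sigma_g^2+\lambda\E[g_1^2\xi_1]+2(m-1)\lambda\E[hg_1\xi_2]+O(\lambda^2/n).
\]
So $\tilde a=m\tilde\sigma_g/\sigma$ satisfies $\tilde a^2=a^2+\lambda(\beta_1+2\beta_2)+O(\lambda^2\eps^2)$, and $\lambda^2\eps^2\le C\eps$. Now apply Lemma \ref{lem:mom}(ii) with $q=4$ to the tilted Gaussian law and the kernel $h-\E_Qh$. Centering the kernel does not change $\hat\sigma_g$. We obtain $\|\hat a-\tilde a\|_{L^4(Q)}\le C/(\sqrt n\sigma)\le C\eps$. The polynomial $\hat a^2-\tilde a^2$ is therefore $O_*(\eps)$. \qed

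\end{document}
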